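\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\cell}{{\rm cell}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fa}{{\mathcal C}}
\newcommand{\opt}{{\mathcal O}}
\newcommand{\loc}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\kmeans}{$k$-\textsc{means}}
\newcommand{\kmed}{$k$-\textsc{median}}
\newcommand{\ufl}{\textsc{uncapacitated facility location}}

\title{Local Search Yields a PTAS for $k$-Means\\ Whenever the Optimal Centres Are Low-Dimensional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
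\maketitle

\begin{abstract}
Local search is a polynomial-time approximation scheme (PTAS) for \kmeans{} in doubling metrics, while the problem is APX-hard in high-dimensional Euclidean space. This says little about the data sets on which the heuristic is actually run, since noise alone makes them high-dimensional.

We show that the dimension of the input is irrelevant, and that only the dimension of the solution matters. In \emph{every} metric space, local search with swaps of size $(d/\eps)^{O(d)}$ comes within a factor $1+\eps$ of every solution whose own $k$ centres have doubling dimension $d$. Nothing is assumed about the data points, the other candidate centres, or the separation between clusters. In particular, \kmeans{} in Euclidean space of arbitrary dimension has a PTAS whenever the optimal centres lie close to an unknown set of bounded doubling dimension. The condition is the exact frontier: for every family of shapes that the optimal centres may take, either the family is doubling and local search is a PTAS, or the problem is as hard to approximate as in general metrics.

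The proof goes through a general criterion for local search to be a PTAS. The same criterion gives what appears to be the first PTAS for \kmeans, \kmed{} and uniform-cost facility location in unit disk graphs, which are neither doubling nor minor-free.
\end{abstract}

\section{Introduction}
Clustering asks for a small set of representatives of a large set of objects, and \kmeans{} is its most common formulation. We are given a set $\cX$ of $n$ points in Euclidean space and an integer $k$, and we seek a set $S$ of $k$ \emph{centres} minimizing
\[ \sum_{j\in\cX}\min_{i\in S}\|j-i\|^2 .\]
In the discrete version the points lie in a metric space and the centres come from a given set $\fa$.

Practitioners mostly use Lloyd's method~\cite{Lloyd}, whose output can be arbitrarily far from optimal. Kanungo et al.~\cite{KMNPSW} showed that local search, which repeatedly exchanges a few centres, is a $(9+\eps)$-approximation. The best Euclidean ratio we are aware of is $11/3+\eps$, due to Byrka et al.~\cite{BGHLSVWW}, who improved on the $3+\ln 2+\eps$ of Anand et al.~\cite{ACCGGLSW}. There is no PTAS in general unless ${\rm P}={\rm NP}$~\cite{ACKS}.

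Approximation schemes are known under three kinds of hypotheses. The first is that $k$ is a constant (see, e.g., \cite{KSS}). The second is that the instance is stable, so that its clusters are well separated in a suitable sense~\cite{ABS,CS}. The third restricts the space. Friggstad, Rezapour and Salavatipour~\cite{FRS} proved that local search is a PTAS in doubling metrics, and Cohen-Addad, Klein and Mathieu~\cite{CKM} independently proved this for fixed-dimensional Euclidean and minor-free metrics. Near-linear time schemes followed~\cite{CFS}, and in $\RR^d$ their dependence on $\eps$ is now almost settled~\cite{CKSS}.

None of these hypotheses fits a very ordinary kind of data. Suppose that $k$ sources lie on a curve or surface in a high-dimensional space, and that each emits points with noise comparable to the distance between neighbouring sources. Then $k$ is large, the clusters overlap, and the doubling dimension of the data can be $\Omega(\log n)$. The only low-dimensional object is the solution, which the algorithm does not see.

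\medskip\noindent
{\bf \kmed}\\
Here one sums distances instead of their squares. In general metrics local search is a $(3+\eps)$-approximation~\cite{AGKMMP}. It is NP-hard to beat $1+2/e$~\cite{JMS}, and a recent preprint claims a matching algorithm~\cite{OAI}. The work closest to ours is by Driemel et al.~\cite{DHPSY}. They give near-linear time schemes for \kmed{} and facility location when the set of all candidate centres is doubling, or when the set of all data points is. Both conditions are still conditions on the input.

\medskip\noindent
{\bf \textsc{Uncapacitated facility location}}\\
In this problem the bound $k$ is replaced by a cost for opening each centre. Friggstad, Rezapour, Salavatipour and Sun~\cite{FRSS} studied it in unit disk graphs and obtained a quasi-polynomial time scheme. These graphs contain large cliques and large stars of long paths, so neither \cite{FRS} nor \cite{CKM} applies to them. We know of no PTAS for any of the three problems in unit disk graphs.

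\subsection{Our result and technique}
Fix $q\ge1$ and let $\cost(S)=\sum_{j\in\cX}\del(j,S)^q$, where $\del$ is the metric. Thus $q=1$ is \kmed{} and $q=2$ is \kmeans. The algorithm throughout is ordinary $\rho$-swap local search (Algorithm~\ref{alg:local}), which runs in polynomial time for constant $\rho$. A metric space has \emph{doubling dimension} at most $d$ if each ball is covered by $2^d$ balls of half the radius. The doubling dimension of a solution is that of the metric induced on its centres alone. We assume that $d\ge1$ and that $\eps$ is below a small absolute constant. Constants in exponents may depend on $q$.

\begin{theorem}\label{thm:main}
There is $\rho=(d/\eps)^{O(d)}$ such that, in every metric space, $\rho$-swap local search returns a solution $\loc$ with
\[\cost(\loc)\le(1+O(\eps))\cdot\cost(\opt)\]
for every set $\opt\subseteq\fa$ of at most $k$ centres whose doubling dimension is at most $d$.
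\end{theorem}

The theorem contains the PTAS of~\cite{FRS} for these objectives. It also covers constant $k$, since $k$ points have doubling dimension at most $\log_2k$. The set $\opt$ does not have to be optimal, so the theorem says something about every instance. This is most useful in Euclidean space, where centres can be moved freely.

\begin{theorem}\label{thm:euclid}
For \kmeans{} in Euclidean space of arbitrary dimension, local search runs in time $n^{(d/\eps)^{O(d)}}$ times a polynomial in the input size, and returns $k$ centres $\loc$ with the following property. If $C_1,\dots,C_k$ is an optimal clustering, with centroids $\mu_1,\dots,\mu_k$ and cost ${\rm OPT}$, then
\[\cost(\loc)\le(1+O(\eps))\Big({\rm OPT}+\sum_{i=1}^k|C_i|\cdot{\rm dist}(\mu_i,M)^2\Big)\]
for every nonempty closed set $M$ of doubling dimension at most $d$.
\end{theorem}

The algorithm is not told $M$, and it competes with all such sets at once. These include all affine subspaces of dimension $\Omega(d)$ and their bi-Lipschitz images of bounded distortion.

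No other restriction on the shape of the solution could replace the doubling condition. Let $\cF$ be any family of finite metric spaces. Call a solution \emph{$\cF$-shaped} if its centres embed, after scaling, into a member of $\cF$ with distortion at most $2$.

\begin{theorem}\label{thm:dichotomy}
Exactly one of the following applies to each family $\cF$.
\begin{enumerate}
\item The members of $\cF$ have bounded doubling dimension. Then local search is a PTAS for the instances that have an $\cF$-shaped optimal solution.
\item Their doubling dimension is unbounded. Then for every $\eps>0$ it is NP-hard to approximate the optimum within $1+(3^q-1)/e-\eps$, even on instances where all solutions are $\cF$-shaped.
\end{enumerate}
\end{theorem}

The factor in the second case is the hardness bound of~\cite{JMS} for general metrics. Our analysis also applies when the solution is not doubling. The \emph{unit disk graph} of a planar point set joins two points at Euclidean distance at most $1$ by an edge of that length.

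\begin{theorem}\label{thm:udg}
In the shortest-path metric of a connected unit disk graph, local search with $\rho=2^{(1/\eps)^{O(1)}}$ is a $(1+O(\eps))$-approximation for every fixed $q\ge1$. The same holds for \ufl{} with equal opening costs.
\end{theorem}

We state the limits of these results plainly. They do not improve the worst-case ratio on unrestricted high-dimensional inputs. Where the schemes of~\cite{CFS,CKSS,DHPSY} apply, they are much faster than ours. Theorem~\ref{thm:udg} does not cover the non-uniform opening costs allowed in~\cite{FRSS}.

\subsection{Proof Outline}
As usual, we compare the output $\loc$ with a reference solution $\opt$ by adding up the effects of some test swaps. In~\cite{FRS} the test swaps come from a random partition of $\loc\cup\opt$, and each part is small by a packing argument applied to both solutions. That argument is not available here, because arbitrarily many well separated centres of $\loc$ may surround one centre of $\opt$. The divisions used in~\cite{CKM} likewise depend on the geometry of both solutions.

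We use test swaps that overlap, and we require them to be \emph{safe}. After a safe swap, no point of the space is much farther from a centre than the larger of its distances to $\loc$ and $\opt$. To close a centre of $\loc$ safely it is enough to open a net of the nearby centres of $\opt$, and the size of that net depends only on $\opt$. A crowd of centres of $\loc$ can then be closed in batches, each with its own copy of the net.

Copies cost centres, and so do the few centres of $\loc$ that we decline to close. In fact every imperfection of our construction is charged to the \emph{number} of centres and none to individual data points. We pay for all of them at the start, by deleting a small fraction of $\opt$. This leads to a criterion (Theorem~\ref{thm:criterion}) that holds in arbitrary metrics. We then verify the criterion by arranging the centres on a tree whose nodes carry small sets of substitute centres.

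Several ingredients are borrowed. The distances $D_i$, the descent argument in Lemma~\ref{lem:safe}, the bands of scales in Section~\ref{sec:udg} and the balancing of swaps follow~\cite{FRS}. Setting aside isolated pairs and deleting other reference centres to make room is an idea from~\cite{CKM}, also used in~\cite{CFS}. Analysing local search through small overlapping pieces goes back to~\cite{CH,MR}, and such divisions to~\cite{Fred}. We also use the portals of~\cite{ARR} and the layering of~\cite{Baker}.

\medskip\noindent
{\bf Outline of the paper:} Section~\ref{sec:prelim} defines the algorithm and the divisions we need. Section~\ref{sec:analysis} proves the criterion, and Section~\ref{sec:partition} derives Theorem~\ref{thm:main}. Theorems~\ref{thm:euclid} and~\ref{thm:dichotomy} are proved in Section~\ref{sec:ext}, and Theorem~\ref{thm:udg} in Section~\ref{sec:udg}.

\section{Notation and Preliminaries}\label{sec:prelim}
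The data points $\cX$ and the candidate centres $\fa$ are finite subsets of a metric space $(V,\del)$, and $|\fa|\ge k$.

\begin{algorithm}[h]
\caption{$\rho$-Swap Local Search}\label{alg:local}
\begin{algorithmic}
\State Start from any set $\loc\subseteq\fa$ of size $k$
\While{some $Q\subseteq\loc$ and $P\subseteq\fa-\loc$ with $|P|=|Q|\le\rho$ have $\cost((\loc-Q)\cup P)<(1-\frac\eps k)\cost(\loc)$}
\State $\loc\gets(\loc-Q)\cup P$
\EndWhile
\State \Return $\loc$
\end{algorithmic}
\end{algorithm}

Let $\loc$ be the output. Closing fewer centres never increases the cost, so
\begin{equation}\label{eq:local}
\cost((\loc-Q)\cup P)-\cost(\loc)\ge-\frac{\eps}{k}\cost(\loc)
\qquad\text{if } Q\subseteq\loc,\ P\subseteq\fa,\ |P|\le|Q|\le\rho .
\end{equation}
Let $\opt$ be a nonempty reference solution with $|\opt|\le k$. If a location belongs to both $\loc$ and $\opt$, we regard it as two centres at distance zero. For a centre $i$ of either solution, $\phi(i)$ is a nearest centre of the other solution and $D_i=\del(i,\phi(i))$. Note that $D_{\phi(i)}\le D_i$.

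For a data point $j$, let $\sigma(j)$ and $\sigma^*(j)$ be its nearest centres in $\loc$ and $\opt$. Write $\del_j$ and $\del^*_j$ for its distances to them, and put $c_j=\del_j^q$, $c^*_j=(\del^*_j)^q$ and $r_j=\del_j+\del^*_j$. Then
\begin{equation}\label{eq:r}
D_{\sigma(j)}\le r_j,\qquad D_{\sigma^*(j)}\le r_j,\qquad r_j^q\le2^{q-1}(c_j+c^*_j).
\end{equation}
We fix the parameters
\[\gamma=\frac{\eps}{q\,4^q},\qquad \beta=\frac\eps9\Big(\frac{\gamma}{10}\Big)^q,\qquad \eta=\frac\beta2 .\]

In the next two definitions, $A$ and $B$ are finite sets of centres, and each $i\in A\cup B$ carries an arbitrary label $D_i>0$. In the application they will be subsets of $\loc$ and $\opt$ with the labels above.

\begin{definition}
A \emph{contact} is a triple $(x,s,o)\in V\times A\times B$ such that both $D_s$ and $D_o$ lie in $[\gamma r,r]$, where $r=\del(x,s)+\del(x,o)$ is its \emph{length}. A \emph{substitute for $s$} is a centre $s'\in A$ with $\del(x,s')\le\del(x,s)+\gamma r$. A \emph{substitute for $o$} is a centre $o'\in B$ with $\del(x,o')\le\del(x,o)+\gamma r$. A set \emph{serves} the contact if it contains a substitute for each of $s$ and $o$.
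\end{definition}

\begin{definition}\label{def:division}
A \emph{$t$-division} of $(A,B)$ consists of a set $Z\subseteq A$ and sets $\Pi_1,\Pi_2,\dots$, called \emph{pieces}, such that:
\begin{itemize}
\item each piece has size at most $t$, and the union of the pieces is $(A-Z)\cup B$;
\item $|Z|+\sum_a|\Pi_a|-\big|\bigcup_a\Pi_a\big|\le\eta(|A|+|B|)$;
\item every contact $(x,s,o)$ with $s\notin Z$ is served by some piece.
\end{itemize}
\end{definition}

Finally, we recall the packing bound. In a space of doubling dimension $d$, a set of diameter at most $\Delta$ whose pairwise distances exceed $\tau\le\Delta$ has at most $(4\Delta/\tau)^d$ points. To see this, halve a ball of radius $\Delta$ until the radius is at most $\tau/2$.

\section{Local Search Analysis for General Metrics}\label{sec:analysis}
No property of the metric beyond the triangle inequality is used in this section.

\begin{theorem}\label{thm:criterion}
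Let $\opt\subseteq\fa$, and let $t\ge2/\beta$ be an integer. Suppose that $(A,B)$ has a $t$-division for all $A\subseteq\loc$, all $B\subseteq\opt$ and all labels. If $\rho\ge3t^2$, then $\cost(\loc)\le(1+O(\eps))\cost(\opt)$.
\end{theorem}

\subsection{Making Room in $\opt$}
Call $o\in\opt$ \emph{crowded} if another centre $\nu(o)\in\opt$ satisfies $\del(o,\nu(o))\le4D_o/\gamma$. Otherwise call it \emph{lonely}, and call $\phi(o)$ its \emph{partner}. A lonely centre $o$ and its partner form an \emph{isolated pair} if every other centre of $\loc$ is at distance more than $2D_o/\gamma$ from $o$. Let $m$ be the number of centres of $\loc$ that are not in isolated pairs.

\begin{lemma}\label{lem:isolated}
Isolated pairs are disjoint, and they include every two centres at distance zero. If $\{s,o\}$ is an isolated pair, then $D_s=D_o$ and all other centres of $\loc\cup\opt$ are at distance more than $D_o/\gamma$ from both $s$ and $o$. If $c$ centres are crowded, then $m\le2(c+k-|\opt|)$.
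\end{lemma}
\begin{proof}
Let $o$ be lonely, and let $s'\in\loc$ satisfy $\del(s',o)\le2D_o/\gamma$. Every other centre of $\opt$ is at distance more than $4D_o/\gamma-2D_o/\gamma$ from $s'$. Hence $o$ is the unique nearest centre of $\opt$ to $s'$.

This applies to the partner of $o$. So distinct lonely centres have distinct partners, and $D_{\phi(o)}=D_o$. The distance bound for isolated pairs follows from the triangle inequality. A centre with $D_o=0$ is lonely and forms an isolated pair by definition.

Exactly $k-(|\opt|-c)$ centres of $\loc$ are not partners. If $o$ is lonely but not in an isolated pair, there is $s'\ne\phi(o)$ with $\del(s',o)\le2D_o/\gamma$. By the first paragraph, $s'$ is not the partner of any lonely centre, and $s'$ determines $o$. So at most $c+k-|\opt|$ partners lie outside isolated pairs. Adding the two counts bounds $m$.
\end{proof}

\begin{lemma}\label{lem:room}
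If $m\ge1/\beta$, we can delete crowded centres from $\opt$ to get a set $\opt'$ with $|\opt'|\le k-\beta m$ and
\begin{equation}\label{eq:room}
\cost(\opt')\le\cost(\opt)+\eps\big(\cost(\loc)+\cost(\opt)\big).
\end{equation}
\end{lemma}
\begin{proof}
If $|\opt|\le k-\beta m$, delete nothing. Otherwise Lemma~\ref{lem:isolated} gives $c\ge m/2-\beta m\ge m/3$. Every subgraph of the graph with edges $\{o,\nu(o)\}$ has at most as many edges as vertices, so this graph is $3$-colourable. Hence there is a set $T$ of at least $m/9$ crowded centres with $\nu(T)\cap T=\emptyset$.

Give $o\in T$ the weight $\sum_{j:\sigma^*(j)=o}r_j^q$, and delete the $b=\lceil\beta m\rceil$ lightest centres of $T$. We have $b\le2\beta m\le18\beta|T|\le|T|$. A point $j$ whose centre $o$ was deleted can go to $\nu(o)$, at distance at most $\del^*_j+4D_o/\gamma\le5r_j/\gamma$. By \eqref{eq:r}, the cost rises by at most
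\[(5/\gamma)^q\cdot18\beta\cdot2^{q-1}\big(\cost(\loc)+\cost(\opt)\big)=\eps\big(\cost(\loc)+\cost(\opt)\big).\qedhere\]
\end{proof}

If $m<1/\beta$, we put $\opt'=\opt$. For the rest of this section, $\phi$, $D_i$, $\sigma^*$, $\del^*_j$, $c^*_j$ and $r_j$ are defined with respect to $\loc$ and $\opt'$. We keep the same isolated pairs. None of their centres was deleted, so the distance bounds of Lemma~\ref{lem:isolated} still hold.

\subsection{The Test Swaps}
Let $A\subseteq\loc$ and $B\subseteq\opt'$ be the centres outside isolated pairs. Then $|A|=m$, and all labels $D_i$ on $A\cup B$ are positive. If $m\ge1/\beta$, take a $t$-division of $(A,B)$. If $m<1/\beta$, take the division with $Z=\emptyset$ and the single piece $A\cup B$, which has size at most $2m<t$. In both cases, add each isolated pair as one more piece.

A piece \emph{opens} all of its centres from $\opt'$. It \emph{closes} those of its centres from $\loc$ that lie in no other piece. Thus each centre of $\opt'$ is opened at least once, and each centre of $\loc$ is closed at most once. Let $\mu(\Pi)$ be the number of centres that $\Pi$ opens minus the number that it closes. The second condition of Definition~\ref{def:division} gives
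\begin{equation}\label{eq:count}
\sum_\Pi\mu(\Pi)\le|B|-|A|+\eta(|A|+|B|).
\end{equation}
For $m\ge1/\beta$ the right side is at most $-\beta m+2\eta m=0$. For $m<1/\beta$ the sum is exactly $|B|-|A|\le0$.

\begin{lemma}\label{lem:balance}
The pieces can be partitioned into groups of at most $2t+1$ pieces, so that $\mu$ has sum at most $0$ on each group.
\end{lemma}
\begin{proof}
Add dummy pieces with $\mu=1$ until the total is zero. List the pieces, choosing next one with $\mu\le0$ when the running sum is nonnegative, and one with $\mu>0$ otherwise. The running sum stays in $[-t,t]$. So either there are at most $2t+1$ pieces, or two of the first $2t+2$ running sums agree. Either way we find a nonempty group of at most $2t+1$ pieces with sum zero. Remove it and repeat. At the end, discard the dummies.
\end{proof}

Each group defines a \emph{test swap}, which opens and closes everything its pieces do. It closes at most $3t^2\le\rho$ centres and opens no more than it closes. We discard the swaps that close nothing, since they also open nothing. At most $k$ test swaps remain.

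\subsection{Every Point Stays Close to a Centre}
\begin{lemma}\label{lem:safe}
Let $\loc'$ be obtained from $\loc$ by applying any set of pieces simultaneously. Then every data point $j$ satisfies $\del(j,\loc')\le\max\{\del_j,\del^*_j\}+3\gamma r_j$.
\end{lemma}
\begin{proof}
Take any $x\in V$, $s\in\loc$ and $o\in\opt'$, and let $r=\del(x,s)+\del(x,o)$. Note that $D_s,D_o\le\del(s,o)\le r$. We first show that
\begin{equation}\label{eq:key}
\del(x,\loc')\le\max\{\del(x,s),\del(x,o)\}+\gamma r\qquad\text{whenever } D_s,D_o\ge\gamma r .
\end{equation}
This is clear if $s$ stays open, so assume that $s$ is closed. In particular $s\notin Z$.

We have $\del(s,o)\le\min\{D_s,D_o\}/\gamma$. So if $s$ or $o$ lies in an isolated pair, Lemma~\ref{lem:isolated} shows that this pair is $\{s,o\}$, and $o$ was opened when $s$ was closed. Otherwise $(x,s,o)$ is a contact of $(A,B)$, and some piece $\Pi$ contains substitutes $s'$ and $o'$. If $s'$ stays open, we are done. If not, then $\Pi$ is the only piece containing $s'$. So $\Pi$ was applied and $o'$ is open. This proves \eqref{eq:key}.

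Next we show that $\del(s,\loc')\le2D_s$ for all $s\in\loc$, by induction on $D_s$. Let $o=\phi(s)$. If $D_o\ge\gamma D_s$, apply \eqref{eq:key} with $x=s$ and $r=D_s$. Otherwise $s'=\phi(o)$ has $D_{s'}\le D_o<\gamma D_s$, and induction gives
\[\del(s,\loc')\le D_s+D_o+2D_{s'}\le(1+3\gamma)D_s\le2D_s .\]
It follows that $\del(o,\loc')\le D_o+2D_{\phi(o)}\le3D_o$ for all $o\in\opt'$.

Now let $s=\sigma(j)$ and $o=\sigma^*(j)$. If $D_s<\gamma r_j$, then $\del(j,\loc')\le\del_j+2\gamma r_j$. If $D_o<\gamma r_j$, then $\del(j,\loc')\le\del^*_j+3\gamma r_j$. In the remaining case \eqref{eq:key} applies with $x=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For $0\le a\le r_j$, the mean value theorem and \eqref{eq:r} give
\begin{equation}\label{eq:err}
(a+3\gamma r_j)^q-a^q\le3q\gamma\,2^{q-1}r_j^q\le\eps(c_j+c^*_j).
\end{equation}
We reassign each point $j$ in at most two test swaps. In all the others it stays at $\sigma(j)$.

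\medskip\noindent
{\bf Case: $\del^*_j\ge\del_j$}\\
If a swap closes $\sigma(j)$, move $j$ to its nearest open centre in that swap. By Lemma~\ref{lem:safe} and \eqref{eq:err}, its cost changes by at most $c^*_j-c_j+\eps(c_j+c^*_j)$. If no swap closes $\sigma(j)$, the total change is $0\le c^*_j-c_j$.

\medskip\noindent
{\bf Case: $\del^*_j<\del_j$}\\
Pick one swap that opens $\sigma^*(j)$ and move $j$ there, which changes its cost by $c^*_j-c_j$. If a different swap closes $\sigma(j)$, move $j$ to its nearest open centre in that swap. By Lemma~\ref{lem:safe} and \eqref{eq:err}, this adds at most $\eps(c_j+c^*_j)$.

\medskip
Summing over all points, the total change over all test swaps is at most
\begin{equation}\label{eq:sum}
(1+\eps)\cost(\opt')-(1-\eps)\cost(\loc).
\end{equation}
There are at most $k$ test swaps, so by \eqref{eq:local} the total is at least $-\eps\cdot\cost(\loc)$. Combining this with \eqref{eq:room} gives $(1-4\eps)\cost(\loc)\le(1+\eps)^2\cost(\opt)$.
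\end{proof}

\subsection{Running Time Analysis}
One iteration examines $|\fa|^{O(\rho)}$ swaps and multiplies the cost by at most $1-\eps/k$. The ratio between the largest and the smallest positive cost is at most exponential in the input size, so there are polynomially many iterations. If costs are irrational, it is enough to evaluate them within a factor $1\pm\eps/(10k)$, which only changes the constant in \eqref{eq:local}.

\section{The Partitioning Scheme: Proof of Theorem~\ref{thm:main}}\label{sec:partition}
\subsection{Cutting a Tree into Pieces}
Both of our constructions of divisions pass through the following object.

\begin{definition}
A \emph{portal tree of width $w\ge1$} for a set of centres and a family of contacts among them is a rooted tree in which each centre is a leaf. The other nodes, including the root, are called \emph{inner}, and each inner node $u$ carries a set $\Pi(u)$ of at most $w$ of the centres. Each contact $(x,s,o)$ of the family is placed at some node $v$. We require that $\Pi(u)$ contains a substitute for $s$ at every inner node $u$ on the path from $v$ to $s$, and a substitute for $o$ at every inner node $u$ on the path from $v$ to $o$. Paths include their ends.
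\end{definition}

\begin{lemma}\label{lem:tree}
Given a portal tree of width $w$ on $p$ centres and $\xi\in(0,1)$, there are pieces of size $O(w/\xi)$ that cover the centres, have total size at most $(1+\xi)p$, and serve every contact of the family.
\end{lemma}
\begin{proof}
Replace each inner node by a binary tree of copies that carry the same set, and place its contacts at any one of the copies. A path in the new tree visits only copies of nodes on the old path, so we still have a portal tree.

Let $\theta=w+2w/\xi$, and process the nodes from the bottom up. A centre has weight $1$. An inner node receives the weight of each child whose edge is uncut, and $w$ for each child whose edge is cut. We cut the edge above a node if its weight is at least $\theta$. All weights are then less than $2\theta$.

Suppose that $h$ edges are cut. The top nodes of the components have total weight $p+hw$, and $h$ of them have weight at least $\theta$. Hence $h\le p/(\theta-w)=\xi p/(2w)$.

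For each component, form a piece from its centres together with $\Pi(u)$ for the upper end $u$ of every cut edge incident to the component. A piece has size at most $2\theta+w$, and the total size is at most $p+2wh\le(1+\xi)p$.

Consider a contact $(x,s,o)$ and the component in which it is placed. If $s$ lies in this component, then $s$ is in the piece. Otherwise the path to $s$ leaves the component through a cut edge. The upper end of that edge is an inner node on the path, so the piece contains a substitute for $s$. The same argument applies to $o$.
\end{proof}

\subsection{A Portal Tree Built from $\opt$ Alone}
We use the standard padded decomposition of a doubling metric.

\begin{theorem}[\cite{GKL}]\label{thm:padded}
There is an absolute constant $C_0\ge1$ with the following property. For every $\Delta>0$, a finite metric of doubling dimension at most $d$ has a random partition into sets of diameter at most $\Delta$ such that each subset $Y$ meets two or more parts with probability at most $C_0\,d\cdot\diam(Y)/\Delta$.
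\end{theorem}

\begin{lemma}\label{lem:doubling}
Let $\opt$ have doubling dimension at most $d$. For every finite $A\subseteq V$, every $B\subseteq\opt$ and all labels, $(A,B)$ has a $t$-division with $t=(d/(\gamma\eta))^{O(d)}$.
\end{lemma}
\begin{proof}
If $A$ is empty, use singleton pieces. Otherwise let $K=8C_0d/(\gamma\eta)$. For $s\in A$, let $\ell(s)$ be the least integer with $2^{\ell(s)}\ge KD_s$, and let
\[Y_s=\{o\in B:\del(s,o)\le D_s/\gamma\}.\]
For each integer $\ell$ between $\min_s\ell(s)$ and $\max_s\ell(s)$, sample a partition of $\opt$ from Theorem~\ref{thm:padded} with $\Delta=2^\ell$. The \emph{cells of level $\ell$} are the parts of the common refinement of the partitions at levels $\ell$ and higher, restricted to $B$. The cells are nested. They become a tree once we add a root above the highest level.

Put $s$ into $Z$ if $Y_s$ meets more than one cell of level $\ell(s)$. Since $\diam(Y_s)\le2D_s/\gamma$, this has probability at most
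\[\sum_{\ell\ge\ell(s)}\frac{2C_0dD_s}{\gamma2^\ell}\le\frac{4C_0d}{\gamma K}=\frac\eta2 .\]
Fix an outcome with $|Z|\le\eta|A|/2$.

Attach each $o\in B$ as a leaf to the lowest cell containing it. Attach each $s\in A-Z$ to the cell of level $\ell(s)$ that contains $Y_s$, or to the root if $Y_s$ is empty. The root carries the empty set. A cell of level $\ell$ carries a maximal subset of itself with pairwise distances exceeding $\gamma2^\ell/(2K)$. By the packing bound, this subset has at most $w=(8K/\gamma)^d$ centres.

Let $(x,s,o)$ be a contact of length $r$ with $s\notin Z$, and place it at the leaf $s$. The path to $s$ then has no inner node. Since $\del(s,o)\le r\le D_s/\gamma$, we have $o\in Y_s$. So the inner nodes on the path to $o$ are cells that contain $o$ and have level $\ell\le\ell(s)$. Each of them carries a centre whose distance from $o$ is at most
\[\frac{\gamma2^{\ell(s)}}{2K}\le\gamma D_s\le\gamma r,\]
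and such a centre is a substitute for $o$. We have therefore built a portal tree of width $w$ for $(A-Z)\cup B$. Lemma~\ref{lem:tree} with $\xi=\eta/2$ gives the division.
\end{proof}

No bound on the number of centres of $A$ attached to a cell was needed. For fixed $q$, both $\gamma$ and $\eta$ are polynomial in $\eps$. So Theorem~\ref{thm:main} follows from Lemma~\ref{lem:doubling} and Theorem~\ref{thm:criterion}.

\section{Proofs of Theorems~\ref{thm:euclid} and~\ref{thm:dichotomy}}\label{sec:ext}
We use the following observation twice. Suppose that a metric embeds with distortion at most $2$ into a space of doubling dimension $d$. Inside a ball of radius $2r$, a maximal set with pairwise distances exceeding $r$ has at most $32^d$ points, by the packing bound applied to its image. Hence the metric has doubling dimension at most $5d$.

\subsection{Extending to Euclidean Space of Any Dimension}
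\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Let $g=\lceil1/\eps\rceil$, and let $\fa$ be the set of means of all multisets of $g$ data points. Then $\cX\subseteq\fa$ and $|\fa|\le n^g$. We may assume $|\fa|\ge k$, as otherwise $\cX$ is a solution of cost zero. Run Algorithm~\ref{alg:local} on $\fa$ with the value of $\rho$ for dimension $5d$.

Let $Y\subseteq\cX$ be nonempty with centroid $\mu$. As observed by Inaba, Katoh and Imai~\cite{IKI}, the mean $f$ of $g$ independent uniform samples from $Y$ satisfies
\[\mathbf{E}\sum_{j\in Y}\|j-f\|^2=\Big(1+\frac1g\Big)\sum_{j\in Y}\|j-\mu\|^2 .\]
The centroid is the best single centre for $Y$. So for every point $o$ of the space, some $f\in\fa$ serves $Y$ at cost at most $(1+\eps)\sum_{j\in Y}\|j-o\|^2$.

Let $\opt$ consist of a nearest point of $M$ to each $\mu_i$. It has doubling dimension at most $5d$. By the centroid identity,
\[\cost(\opt)\le{\rm OPT}+\sum_i|C_i|\cdot{\rm dist}(\mu_i,M)^2 .\]
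The set $\opt$ need not lie in $\fa$. Section~\ref{sec:analysis} used that assumption only to apply \eqref{eq:local}, so we can construct the test swaps and reassignments exactly as before.

In each test swap, replace each opened centre $o$ by a point $f\in\fa$ chosen as above for the set $Y$ of points that the swap moves to $o$. If $Y$ is empty, omit $o$. Now \eqref{eq:local} applies. Each point $j$ is moved at most twice, each time to a centre at distance at most $2r_j$. So the replacements add at most
\[8\eps\sum_jr_j^2\le16\eps\big(\cost(\loc)+\cost(\opt')\big)\]
to \eqref{eq:sum}. As before, we conclude that $\cost(\loc)\le(1+O(\eps))\cost(\opt)$.
\end{proof}

\subsection{The Dichotomy}
\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If all members of $\cF$ have doubling dimension at most $d$, then $\cF$-shaped solutions have dimension at most $5d$, and Theorem~\ref{thm:main} applies.

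Suppose instead that the dimension is unbounded. A ball of radius $2r$ that is not covered by $2^d$ balls of radius $r$ contains more than $2^d$ points with pairwise distances in $(r,4r]$. Colour each pair by whether its distance exceeds $2r$. By Ramsey's theorem, members of $\cF$ contain arbitrarily large sets whose distances are within a factor $2$ of one another. Hence every solution whose centres are pairwise equidistant is $\cF$-shaped.

It remains to observe that the reduction of~\cite{JMS} needs only such solutions. Feige~\cite{Feige} proved the following for every $\eps'>0$. Given a set system and $k$, it is NP-hard to tell whether some $k$ sets cover all $n$ elements or no $k$ sets cover more than $(1-1/e+\eps')n$ of them.

Let the elements be the data points and the sets be the candidate centres. Put two sets, or two elements, at distance $2$. Put an element at distance $1$ from the sets containing it and at distance $3$ from the others. This is a metric, because two steps of length $1$ always join points of the same kind. The optimum is $n$ in the first case and at least $(1+(3^q-1)(1/e-\eps'))n$ in the second.
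\end{proof}

\section{Extending to Unit Disk Graphs and \ufl}\label{sec:udg}
Let $U$ be a connected unit disk graph with at least two vertices. Let $V$ be its vertex set and $\del$ its shortest-path metric, so that $\del(u,v)\ge\|u-v\|$. Here $\opt$ need not be doubling, and we will use substitutes for the centres of both solutions.

\subsection{A Planar Graph that Follows $U$}
Draw the edges of $U$ as straight segments, and tile the plane with closed squares of side $1/8$. Let $H$ be the graph on the squares that meet the drawing, where two squares are adjacent if they share a side. It is a subgraph of the grid, so it is planar. For each $z\in H$, let $\pi(z)$ be an endpoint of some edge that meets $z$. For each $v\in V$, let $\cell(v)$ be a square containing $v$.

\begin{lemma}\label{lem:H}
\begin{enumerate}
\item If an edge $uv$ of $U$ meets $z$, then $\del(u,\pi(z))\le3$. If $z$ and $z'$ are adjacent in $H$, then $\del(\pi(z),\pi(z'))\le3$.
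\item The squares that meet a walk of length $L$ in $U$ induce a connected subgraph of $H$ with at most $72L+9$ vertices. In particular, $H$ is connected.
\end{enumerate}
\end{lemma}
\begin{proof}
Two edges that meet the same square or adjacent squares are at Euclidean distance at most $\sqrt5/8<1/2$. Every point of an edge is within $1/2$ of one of its endpoints. If the two edges intersect, each has an endpoint within $1/2$ of a common point. If they do not, their distance is attained at an endpoint of one of them. In both cases an endpoint of one edge is within Euclidean distance $1$ of an endpoint of the other. So all four endpoints are within distance $3$ of each other in $U$, which proves the first part.

For the second part, note that the walk is a connected curve and that the squares containing any given point are connected in $H$. The curve splits into at most $8L+1$ arcs of length at most $1/8$, and each arc meets at most nine squares.
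\end{proof}

We need one standard fact about planar graphs~\cite{RS,Epp}: \emph{a connected planar graph with a rooted spanning tree has a tree decomposition in which every bag is the union of at most three tree paths starting at the root.} We apply it to a breadth-first search tree of $H$.

\subsection{Dividing a Unit Disk Graph}
\begin{lemma}\label{lem:udg}
For all $A,B\subseteq V$ and all labels, $(A,B)$ has a $t$-division with $t=(1/\gamma)^{O(1/\eta)}$.
\end{lemma}
\begin{proof}
{\bf Step 1: Reducing to One Scale}\\
Give centre $i$ the level $\lfloor\log_{1/\gamma}D_i\rfloor$. The levels of the two centres of a contact differ by at most one. Let $N=\lceil6/\eta\rceil$, and split the levels into bands of $N$ consecutive levels. Put into $Z$ the centres of $A$ that lie on the first or last level of a band. For some shift of the bands there are at most $\eta|A|/3$ of them. Every remaining contact has both of its centres in one band, so we can treat the bands separately.

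Fix a band with lowest level $h$, and put $\tau=\gamma^{1-h}$, $\Lambda=\gamma^{-N-2}$ and $R=\Lambda\tau$. Its contacts have lengths $r$ with $\tau\le\gamma r$ and $r\le R$. It is therefore enough to find substitutes with additive error $\tau$.

In each of the two cases below, we add at most an $\eta/3$ fraction of the band's centres from $A$ to $Z$. We then split the remaining centres among disjoint portal trees of width $O((\Lambda/\eta)^2)$ that handle all remaining contacts. Lemma~\ref{lem:tree} with $\xi=\eta/3$ then completes the proof.

\medskip\noindent
{\bf Step 2: The Case $\tau<12$}\\
Lay a randomly shifted grid of boxes of side $12R/\eta$ on the plane. Add $s\in A$ to $Z$ if it is within Euclidean distance $R$ of a grid line. This has probability at most $\eta/3$, and we fix a shift that does no worse than the average. In every remaining contact, $\|s-o\|\le R$, so $s$ and $o$ lie in the same box.

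The tree of a box is a star whose leaves are the remaining centres in the box. Split the box into $O((\Lambda/\eta)^2)$ squares of diameter at most $\tau/12$. The root carries one centre of $B$ from each square that has one. Points in the same square are adjacent in $U$, so they are at distance at most $\tau$. Placing each contact at its leaf $s$ gives a portal tree.

\medskip\noindent
{\bf Step 3: The Case $\tau\ge12$}\\
Let $R'=\lceil72R+9\rceil=O(R)$ and $W=NR'$. Split $H$ into layers of $W$ consecutive breadth-first depths, with a random shift. Add $s\in A$ to $Z$ if the depth of $\cell(s)$ is among the first or last $R'$ depths of its layer. This has probability $2/N\le\eta/3$, and again we fix a shift that does no worse than the average.

For each remaining contact $(x,s,o)$, fix shortest paths in $U$ from $x$ to $s$ and from $x$ to $o$. By Lemma~\ref{lem:H}, the squares meeting these two paths form a connected subgraph with at most $R'$ vertices. So they all lie in the layer of $\cell(s)$.

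Fix a layer. Let $A'$ and $B'$ be the remaining centres of the band whose squares lie in it. Intersect the bags of the tree decomposition of $H$ with the layer. This gives a tree decomposition of the layer in which each bag is a union of at most three paths of $H$, each with at most $W$ vertices. Root it arbitrarily. Attach each centre $i\in A'\cup B'$ as a leaf to a node whose bag contains $\cell(i)$. Place each contact $(x,s,o)$ of the layer at a node whose bag contains $\cell(x)$.

On each path of a bag, mark the first square and then every $\lfloor\tau/12\rfloor$-th one. For each marked square $z'$, the node carries a centre of $A'$ nearest to $\pi(z')$ and a centre of $B'$ nearest to $\pi(z')$, when these sets are nonempty. The width is $O(W/\tau)=O(\Lambda/\eta)$.

We now check the portal property. The squares meeting the shortest path from $x$ to $s$ form a connected subgraph of the layer that contains $\cell(x)$ and $\cell(s)$. So the bag of every inner node between the contact and the leaf $s$ contains one of these squares, say $z$. Let $z'$ be a marked square of that bag within $\tau/12$ steps of $z$ in $H$. By Lemma~\ref{lem:H}, some vertex $v$ of the shortest path satisfies
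\[\del(v,\pi(z'))\le3+3\cdot\tau/12\le\tau/2 .\]
The centre $s'\in A'$ carried for $z'$ is no farther from $\pi(z')$ than $s$ is. Therefore
\[\del(x,s')\le\del(x,v)+\tau/2+\big(\tau/2+\del(v,s)\big)=\del(x,s)+\tau,\]
and $s'$ is a substitute for $s$. The argument for $o$ is identical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:udg}]
For the problem with $k$ centres, combine Lemma~\ref{lem:udg} with Theorem~\ref{thm:criterion}, taking $\opt$ to be an optimal solution.

For \ufl{} with opening cost $\lambda$, the objective is $\cost_{\bf ufl}(S)=\cost(S)+\lambda|S|$. The algorithm adds up to $t$ centres and drops up to $t$ centres whenever this reduces the objective below $1-\eps/(4|\fa|)$ times its current value. Let $\loc$ be its output and $\opt$ an optimal solution.

Define isolated pairs as before, but delete nothing from $\opt$. Take a $t$-division of the other centres, and use each nonempty piece as a test swap by itself. There are at most $(1+\eta)(|\loc|+|\opt|)\le4|\fa|$ such swaps. The proofs of \eqref{eq:count}, Lemma~\ref{lem:safe} and \eqref{eq:sum} did not use the sizes of the two solutions. Adding $\lambda$ times \eqref{eq:count} to \eqref{eq:sum}, and using $\eta\le\eps$, gives
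\[-\eps\cdot\cost_{\bf ufl}(\loc)\le(1+\eps)\cost_{\bf ufl}(\opt)-(1-\eps)\cost_{\bf ufl}(\loc).\qedhere\]
\end{proof}

\section{Conclusion}
Local search for \kmeans{} is near-optimal against every low-dimensional solution, whatever the dimension of the data, and no broader condition on the shape of the solution alone permits a PTAS unless ${\rm P}={\rm NP}$. The underlying criterion also handles unit disk graphs.

Three questions remain. First, can the guarantee of Theorem~\ref{thm:euclid} be achieved in time $f(\eps,d)$ times a fixed polynomial? That would unify the efficient schemes for fixed $k$ and for fixed dimension. Second, is there a PTAS in unit disk graphs with arbitrary opening costs? Our analysis opens some centres many times, which is affordable only when the costs are equal. Third, is some form of Definition~\ref{def:division} necessary, as well as sufficient, for local search to be a PTAS on a class of metrics?

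\end{document}
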